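# A short proof of Lusztig's character formula for disconnected groups

Claude

*Autonomous unpublished manuscript*

## Introduction

In what follows $G$ is a reductive algebraic group, possibly disconnected, over an algebraic closure $\mathbf k$ of a finite field $\mathbf F_q$ of characteristic $p$, and $F$ is the Frobenius map of an $\mathbf F_q$-structure on $G$. No condition is imposed on $p$ or $q$.

From an $F$-stable Levi $L$ of a parabolic of $G^0$, an $F$-stable isolated stratum $S$ of $N_GL$, and a suitable local system $\mathcal E$ on $S$, Lusztig constructs an intersection cohomology complex $\mathfrak K$ on $G$. His theorem [L3, 16.14] expresses the characteristic function of $\mathfrak K$, at an element with semisimple part $s$, through generalized Green functions of $H=Z_G(s)$. We give a short proof of that theorem in its full generality; see Theorem 2.8. (For $G$ connected and $\mathcal E$ cuspidal the formula goes back to [L1, 8.5]. Lusztig's method has been adapted to Lie algebras in [Le] and to parahoric subgroups in [Y].)

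The proof in [L3] has two parts. One shows that a generalized Green function does not depend on how a local system is extended from unipotent classes to strata. The other compares $\mathfrak K$ with complexes on $H$. Both use a description of the complexes as direct images, based on dimension estimates and on a parabolic which need not be $F$-stable. We replace both parts by one inverse image, under the map
$$f:H\to G,\qquad f(h)=sh^n .$$
Here $n$ is prime to $p$, and the $n$-th power map fixes every unipotent element and kills the monodromy of $\mathcal E$ in the central directions of $S$. Near the unipotent elements $f$ is transversal to the conjugacy classes, so $f^*\mathfrak K$ is again an intersection cohomology complex. It then suffices to pull back the finite covering which defines $\mathfrak K$, and this is a computation with eigenvalues. The invariance of the Green functions comes out at the end, as the case $s=1$.

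No result of [L3] is used. From [L2] we need two facts about centralizers and the properties of strata that make $\mathfrak K$ well defined; they are stated in Section 1.

The following ideas are taken from [L1], [L3]: the double cosets and subgroups in 2.1, the passage to a neighbourhood of the unipotent set (found with the help of an imbedding in $GL_N$ and by deleting cosets of a torus), and the count in 2.8. For $n=1$ the transversality is the classical fact behind Harish-Chandra's descent [HC] and Luna's slices [Lu]; for related local descriptions of character sheaves over $\mathbf C$ see [Li]. I have not seen the power map used in this way elsewhere.

## Contents

1. The complexes $\mathfrak K$ and the functions $Q$.
2. The values of $\chi_{\mathfrak K,\phi}$.

## 1. The complexes $\mathfrak K$ and the functions $Q$

**1.1.** We write $g=g_sg_u$ for the Jordan decomposition, $X_s=\{g_s;\ g\in X\}$, and $\mathcal Z_L$ for the centre of $L$. The centralizer of a semisimple element of $G$ is reductive [L2, 1.4(b)]. The Lie algebra of the centralizer of a semisimple element, or of a torus, is the corresponding fixed subspace of the Lie algebra [B, §9].

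Sheaves have coefficients in $\bar{\mathbf Q}_\ell$, $\ell\ne p$. Let $Y$ be a smooth, locally closed subvariety of pure dimension of a variety $X$, and let $\mathcal L$ be a local system on $Y$. We normalize $IC(\bar Y,\mathcal L)$ so that its restriction to $Y$ is $\mathcal L$, and we extend it by zero to $X$. We use the following standard properties [BBD].

(a) *The functor $\mathcal L\mapsto IC(\bar Y,\mathcal L)$ is additive and fully faithful. It commutes with inverse image under smooth maps $X'\to X$ of constant relative dimension. Components of $Y$ on which $\mathcal L=0$ may be discarded.*

A *Frobenius structure* on a complex $A$ is an isomorphism $\phi:F^*A\to A$. Its characteristic function is $\chi_{A,\phi}(g)=\sum_i(-1)^i\operatorname{tr}(\phi,\mathcal H^i_gA)$, for $F(g)=g$.

**1.2.** We recall some definitions from [L2]. Let $L$ be a Levi of a parabolic of $G^0$ and let $g\in N_GL$. The torus $T=(\mathcal Z_L\cap Z_G(g))^0$ depends only on the component $\delta=gL$; in [L2] it is denoted by ${}^\delta\mathcal Z_L^0$. The element $g$ is *isolated* in $N_GL$ if
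$$(\mathcal Z_{Z_L(g_s)^0}\cap Z_G(g_u))^0=T.\tag{a}$$
This holds trivially when $g$ is unipotent. If $g$ is isolated, the set
$$S=\{ltgl^{-1};\ l\in L,\ t\in T\}$$
is called an *isolated stratum* of $N_GL$, and we call $T$ its torus. All elements of $S$ are isolated and commute with $T$. Since $T$ is central in $L$, the numbers $\dim Z_L(y)$ and $\dim Z_L(y_s)$ do not depend on $y\in S$.

We write $\mathcal E\in\mathcal S(S)$ if $\mathcal E$ is a local system on $S$ which, for some $n\ge1$ prime to $p$, is equivariant for the $T\times L$-action
$$(t,l):y\mapsto lt^nyl^{-1}.\tag{b}$$
We write $(L,S)\in\mathbf A$ if $S$ normalizes some parabolic of $G^0$ with Levi $L$. In that case, by [L2, 1.10(a)],
$$Z_{G^0}(T)=L.\tag{c}$$

**1.3.** Let $\Sigma$ be a finite union of distinct isolated strata $S_j$ of $N_GL$, all of one dimension and all normalizing one parabolic with Levi $L$. Each $S_j$ is open and closed in $\Sigma$, since its boundary consists of orbits of smaller dimension. Put
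$$\Sigma^*=\{g\in\Sigma;\ Z_G(g_s)^0\subset L\},\qquad Y=Y_{L,\Sigma}=\bigcup_{x\in G^0}x\Sigma^*x^{-1},$$
$$\hat Y=\{(g,x)\in G\times G^0;\ x^{-1}gx\in\Sigma^*\},\qquad \tilde Y=\hat Y/L\subset G\times G^0/L.$$
There are maps
$$\Sigma\xleftarrow{\ b\ }\hat Y\xrightarrow{\ a\ }\tilde Y\xrightarrow{\ \pi\ }Y,\qquad b(g,x)=x^{-1}gx,\quad a(g,x)=(g,xL),\quad \pi(g,xL)=g.$$
For a single stratum the following is proved in [L2, §3].

(a) *For $(L,S)\in\mathbf A$, the set $S^*$ is open dense in $S$; the set $Y_{L,S}$ is locally closed, smooth and irreducible, of dimension $\dim G^0/L+\dim S$; and $\pi$ is finite and étale. The sets $Y_{L,S}$ partition $G$, and the closure of each is a union of such sets.*

Hence, for general $\Sigma$, the variety $Y$ is locally closed and smooth of pure dimension, and $\pi$ is finite and étale.

Let $\mathcal E$ be an $L$-equivariant local system on $\Sigma$. The map $a$ is a principal bundle under the connected group $L$. So $a^*$ is fully faithful on local systems, and the equation $a^*\tilde{\mathcal E}=b^*\mathcal E$ defines a $G^0$-equivariant local system $\tilde{\mathcal E}$ on $\tilde Y$. We set
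$$\mathfrak K_G(L,\Sigma,\mathcal E)=IC(\bar Y,\pi_!\tilde{\mathcal E}).$$
By 1.1(a) this is the direct sum of the complexes $\mathfrak K_G(L,S_j,\mathcal E|_{S_j})$. If $L$ and $\Sigma$ are $F$-stable, a Frobenius structure on $\mathcal E$ induces one on $\mathfrak K_G(L,\Sigma,\mathcal E)$.

**1.4.** Suppose now that every $S_j$ contains a unipotent element. Then $S_j=T_jc_j$, where $T_j$ is the torus of $S_j$ and $c_j$ is a unipotent $L$-class. The set of unipotent elements of $\Sigma$ is $c=\bigsqcup_j c_j$.

Multiplication $m:\bigsqcup_jT_j\times c_j\to\Sigma$ is, on each component, an equivariant bijection of homogeneous spaces. It is therefore finite and radicial, and $m^*$ is an equivalence on local systems [SGA1, IX, 4.10]. For an $L$-equivariant local system $\mathcal F$ on $c$ we define an $L$-equivariant local system $\mathcal F^1$ on $\Sigma$ by
$$m^*\mathcal F^1=pr_2^*\mathcal F.$$
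Thus $\mathcal F^1$ is the inverse image of $\mathcal F$ under $g\mapsto g_u$. (We go through $m$ because $m$ may be inseparable.)

Assume that $L$ and $\Sigma$ are $F$-stable, and let $\phi_1$ be a Frobenius structure on $\mathcal F$. It induces Frobenius structures on $\mathcal F^1$ and on $\mathfrak K_G(L,\Sigma,\mathcal F^1)$. The *generalized Green function*
$$Q_{L,G,c,\mathcal F,\phi_1}$$
is the restriction of the characteristic function of this complex to the unipotent elements of $G^F$.

This is the definition in [L3, 15.12] with what is there called the trivial choice of extension of $\mathcal F$ to $\Sigma$. We prove in 2.9 that all the other choices allowed there give the same function.

## 2. The values of $\chi_{\mathfrak K,\phi}$

**2.1.** We fix an $F$-stable pair $(L,S)\in\mathbf A$, with torus $T$, and $\mathcal E\in\mathcal S(S)$ with a Frobenius structure $\phi_0$. We use the notation of 1.3 with $\Sigma=S$. Let $\mathfrak K=\mathfrak K_G(L,S,\mathcal E)$, with the induced Frobenius structure $\phi$.

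We also fix a semisimple element $s\in G^F$, and we put
$$H=Z_G(s),\qquad M=\{x\in G^0;\ x^{-1}sx\in S_s\},\qquad \Gamma=H^0\backslash M/L.$$
For $x\in M$ let
$$T_x=xTx^{-1},\qquad L_x=xLx^{-1}\cap H^0,$$
$$c_x=\{v\in H;\ v\text{ unipotent},\ x^{-1}svx\in S\},\qquad \Sigma_x=T_xc_x.$$
The set $c_x$ is non-empty. Let $\mathcal F_x$ be the inverse image of $\mathcal E$ under $c_x\to S$, $v\mapsto x^{-1}svx$. It is $L_x$-equivariant. If $F(x)=x$, then $\phi_0$ induces a Frobenius structure $\phi_x$ on $\mathcal F_x$.

Finally we choose $g_0\in S$ and put $\sigma=(g_0)_s$. We regard $G$ as a closed subgroup of $GL_N(\mathbf k)$, in such a way that $T$ and $\sigma$ lie in the group $D$ of diagonal matrices. Let $E$ be the finite set of elements of $D$ that are conjugate to $s$ in $GL_N(\mathbf k)$.

**Lemma 2.2.** *Let $x\in M$.*

(a) *The pair $(L_x,\Sigma_x)$ satisfies the assumptions of 1.3 and 1.4 relative to $H$. Every stratum in $\Sigma_x$ has torus $T_x$, and the set of unipotent elements of $\Sigma_x$ is $c_x$.*

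(b) *The set $\Gamma$ is finite, and each $\eta\in\Gamma$ is open and closed in $M$. If $x\in\eta$, then $zL_x\mapsto zxL$ is an isomorphism $H^0/L_x\to\eta/L$.*

We begin with finiteness. The group $H^0\times L$ acts on the pairs $(x,v)$ with $x\in M$, $v\in c_x$, by $(z,l):(x,v)\mapsto(zxl^{-1},zvz^{-1})$. Every orbit contains a pair with $x^{-1}svx\in Tg_0$. For such a pair we have $v=x(g_0)_ux^{-1}$ and $x^{-1}sx\in T\sigma\subset D$. Thus $x^{-1}sx\in E$, which confines $x$ to finitely many cosets $H^0x$. So there are finitely many orbits of pairs. The stabilizer of $x$ in $H^0\times L$ is $\{(z,x^{-1}zx);\ z\in L_x\}$. Hence $\Gamma$ is finite, and $c_x$ is a finite union of $L_x$-classes.

We prove (a). The torus $T$ commutes with both Jordan parts of any element of $S$. So $T_x\subset H^0$, and $T_x$ commutes with $\Sigma_x$. By 1.2(c), $L_x=Z_{H^0}(T_x)$. This is a Levi of the parabolic of $H^0$ attached to a generic cocharacter of $T_x$, and $\Sigma_x$ normalizes both groups. In particular $L_x$ is connected, so that $L_x=xZ_L(x^{-1}sx)^0x^{-1}$.

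Let $v\in c_x$ and $g=x^{-1}svx$. Conjugating 1.2(a) by $x$ gives $(\mathcal Z_{L_x}\cap Z_H(v))^0=T_x$. Hence the isolated stratum of $N_HL_x$ through $v$ is the product of $T_x$ and the $L_x$-class of $v$. Its dimension is $\dim T+\dim L_x-\dim Z_L(g)$, which does not depend on $v$. This proves (a).

We prove (b). Since $\dim L_x=\dim Z_L(\sigma)$ for all $x\in M$, the finitely many orbits $\eta$ have one dimension. So each is closed in $M$, hence also open. The differential at $1$ of $H^0\to G^0/L$, $z\mapsto zxL$, has kernel $\operatorname{Lie}H\cap\operatorname{Ad}(x)\operatorname{Lie}L$. This kernel is fixed pointwise by $T_x$, so it lies in $\operatorname{Lie}L_x$. The orbit map is therefore separable, and (b) follows. $\square$

For $x\in M$ we can now define the complex $\mathfrak K_x=\mathfrak K_H(L_x,\Sigma_x,\mathcal F_x^1)$ on $H$.

**2.3.** Let $n$, prime to $p$, be such that $\mathcal E$ is equivariant for 1.2(b). Every power of $n$ has the same property. There is an $r$ such that $v^{p^r}=1$ for all unipotent $v\in G$. Replacing $n$ by a power, we arrange that $n\equiv1\pmod{p^r}$. Then $v^n=v$ for all unipotent $v\in G$. Define
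$$f:H\to G,\qquad f(h)=sh^n.$$
This map commutes with $F$ and with conjugation by $H$. We have
$$f(h)_s=sh_s^n,\qquad f(h)_u=h_u.$$
For $x\in M$ put $f_x(h)=x^{-1}f(h)x$. If $t\in T_x$ and $v\in c_x$, then
$$f_x(tv)=(x^{-1}tx)^n\,x^{-1}svx.\tag{a}$$
So $f_x$ is a morphism $\Sigma_x\to S$, and the restriction of $f_x^*\mathcal E$ to $c_x$ is $\mathcal F_x$.

**Lemma 2.4.** *For $x\in M$ there is a unique isomorphism $f_x^*\mathcal E\cong\mathcal F_x^1$ which is the identity over $c_x$. If $F(x)=x$, it respects the Frobenius structures.*

By equivariance, the inverse images of $\mathcal E$ under the two maps $T\times S\to S$ given by $(t,y)\mapsto t^ny$ and $(t,y)\mapsto y$ are isomorphic, by an isomorphism which is the identity over $\{1\}\times S$. Pull this back by
$$T_x\times c_x\to T\times S,\qquad (t,v)\mapsto(x^{-1}tx,\ x^{-1}svx).$$
By 2.3(a) we obtain $m^*f_x^*\mathcal E\cong pr_2^*\mathcal F_x$, which proves existence. Uniqueness holds because $c_x$ meets every component of $\Sigma_x$. The last assertion follows from uniqueness, since both Frobenius structures restrict to $\phi_x$ over $c_x$. $\square$

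**Lemma 2.5.** *There is an $F$-stable open subset $\mathcal U$ of $H$, containing all unipotent elements of $H$, such that:*

(i) *$Z_G(sh_s^n)=Z_H(h_s)$ for $h\in\mathcal U$;*

(ii) *if $h\in\mathcal U$, $x\in G^0$ and $x^{-1}sh_s^nx\in S_s$, then $x^{-1}h_sx\in T$;*

(iii) *the map $\mu:G^0\times\mathcal U\to G$, $\mu(x,h)=xf(h)x^{-1}$, is smooth.*

Write $d_1,\dots,d_N$ for the diagonal entries of $d\in D$. Let
$$B_1=\{d\in D;\ d_i\ne d_j\text{ and }e_id_i^n=e_jd_j^n\text{ for some }i,j\text{ and some }e\in E\},$$
$$B_2=\{d\in D;\ d\notin T\text{ and }ed^n\in T\sigma\text{ for some }e\in E\}.$$
The first set is defined by requiring some ratio $d_i/d_j$ to lie in a finite subset of $\mathbf k^*-\{1\}$. The second is the inverse image of a finite subset of $D/T-\{1\}$. So $B=B_1\cup B_2$ is closed in $D$, and $1\notin B$.

Let $\mathcal U_0$ be the set of $h\in H$ whose characteristic polynomial is not that of an element of $B$. The characteristic polynomial map $D\to\mathbf k^{N-1}\times\mathbf k^*$ is finite, so $\mathcal U_0$ is open. It contains all unipotent elements of $H$.

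We prove (i) and (ii) for $h\in\mathcal U_0$. The commuting pair $(s,h_s)$ is conjugate in $GL_N(\mathbf k)$ to a pair $(e,d)$ with $e\in E$ and $d\in D-B_1$. By interpolation there is a polynomial $R$ with $R(e_id_i^n)=d_i$ for all $i$. Thus
$$h_s=R(sh_s^n).$$
An element commuting with $sh_s^n$ therefore commutes with $h_s$, and hence with $s$. This gives (i).

In (ii) we may multiply $x$ on the right by an element of $L$, and so assume that $x^{-1}sh_s^nx\in T\sigma$. Then $d'=x^{-1}h_sx=R(x^{-1}sh_s^nx)$ is diagonal. Hence $e'=x^{-1}sx$ is diagonal too, so $e'\in E$. Since $e'd'^n\in T\sigma$ and $d'\notin B_2$, we have $d'\in T$. This gives (ii).

For (iii), regard $\mu$ as a map on $G^0\times H$ and let $v\in H$ be unipotent. We identify tangent spaces with Lie algebras by right translation. The differential of $\mu$ at $(1,v)$ is
$$(\xi,\zeta)\mapsto(1-\operatorname{Ad}(sv))\,\xi+\sum_{i=0}^{n-1}\operatorname{Ad}(v)^i\,\zeta .$$
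The operator applied to $\zeta$ has the single eigenvalue $n\ne0$. So it is invertible on $\operatorname{Lie}H$, which is the $1$-eigenspace of $\operatorname{Ad}(s)$. On the $\lambda$-eigenspace of $\operatorname{Ad}(s)$ with $\lambda\ne1$, the operator $1-\operatorname{Ad}(sv)$ has the single eigenvalue $1-\lambda\neq 0$. Hence the differential is surjective. By $G^0$-equivariance, the open set on which $\mu$ is smooth has the form $G^0\times\mathcal U_1$, and we have shown that $\mathcal U_1$ contains all unipotent elements of $H$.

We take for $\mathcal U$ the intersection of the finitely many $F$-translates of $\mathcal U_0\cap\mathcal U_1$. $\square$

From now on $f$ denotes the restriction of $f$ to $\mathcal U$. Let $V=f^{-1}(Y)$, let $\bar V$ be its closure in $\mathcal U$, and let $\mathcal L$ be the local system $f^*\pi_!\tilde{\mathcal E}$ on $V$.

**Lemma 2.6.** *The variety $V$ is smooth of pure dimension (or empty), and $f^*\mathfrak K=IC(\bar V,\mathcal L)$.*

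Since $Y$ is stable under $G^0$-conjugation, $\mu^{-1}(Y)=G^0\times V$. So the first assertion follows from 2.5(iii). Since $\pi_!\tilde{\mathcal E}$ is $G^0$-equivariant, its inverse image under $\mu$ is $pr_2^*\mathcal L$. Applying 1.1(a) to the smooth maps $\mu$ and $pr_2$, we get $\mu^*\mathfrak K=pr_2^*IC(\bar V,\mathcal L)$. Now restrict to $\{1\}\times\mathcal U$. $\square$

**Proposition 2.7.** *There is a decomposition $f^*\mathfrak K=\bigoplus_{\eta\in\Gamma}K_\eta$ with the following properties.*

(a) *The Frobenius structure $f^*\phi$ carries $F^*K_{F(\eta)}$ onto $K_\eta$.*

(b) *For every $x\in\eta$ there is an isomorphism $K_\eta\cong\mathfrak K_x|_{\mathcal U}$. If $F(x)=x$, it respects the Frobenius structures.*

The pullback of $\pi$ to $V$ is the finite étale covering
$$\rho:\tilde V=\{(h,xL)\in\mathcal U\times G^0/L;\ x^{-1}f(h)x\in S^*\}\to V.$$
Let $\tilde f:\tilde V\to\tilde Y$ be $(h,xL)\mapsto(f(h),xL)$. By base change, $\mathcal L=\rho_!\tilde f^*\tilde{\mathcal E}$. We show:

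(c) *For $h\in\mathcal U$ and $x\in G^0$, we have $(h,xL)\in\tilde V$ if and only if $x\in M$ and $h\in\Sigma_x^*$.*

Here $\Sigma_x^*$ is formed relative to $H$. Suppose that $x^{-1}f(h)x\in S$. By 2.5(ii), $t=x^{-1}h_sx$ lies in $T$. So $x^{-1}sh_ux=t^{-n}x^{-1}f(h)x$ lies in $S$. This shows that $x\in M$, $h_u\in c_x$ and $h\in\Sigma_x$. Conversely, if $x\in M$ and $h\in\Sigma_x$, then $x^{-1}f(h)x\in S$ by 2.3(a). Finally, by 2.5(i), the conditions $Z_G(f(h)_s)^0\subset xLx^{-1}$ and $Z_H(h_s)^0\subset L_x$ are equivalent. This proves (c).

By (c) and 2.2(b), the sets $\tilde V_\eta=\tilde V\cap(\mathcal U\times\eta/L)$, for $\eta\in\Gamma$, are open and closed in $\tilde V$ and partition it. Accordingly $\mathcal L=\bigoplus_\eta\mathcal L_\eta$, where $\mathcal L_\eta$ is the direct image of $\tilde f^*\tilde{\mathcal E}|_{\tilde V_\eta}$. We set $K_\eta=IC(\bar V,\mathcal L_\eta)$. By 2.6, $f^*\mathfrak K=\bigoplus_\eta K_\eta$. By 1.1(a), statements about Frobenius structures can be checked over $V$. So (a) follows from $F(\tilde V_\eta)=\tilde V_{F(\eta)}$.

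We prove (b). Let $Y_x,\pi_x,a_x,b_x$ be the objects of 1.3 attached to $(H,L_x,\Sigma_x)$. For $z\in H^0$ we have $\Sigma^*_{zx}=z\Sigma_x^*z^{-1}$. Hence, by (c) and 2.2(b),
$$\iota:\pi_x^{-1}(Y_x\cap\mathcal U)\to\tilde V_\eta,\qquad (h,zL_x)\mapsto(h,zxL)$$
is an isomorphism over $\mathcal U$. In particular $Y_x\cap\mathcal U=\rho(\tilde V_\eta)$ is open and closed in $V$.

The map $\tilde f\iota$ is induced by $(h,z)\mapsto(f(h),zx)$, and $b(f(h),zx)=f_x(b_x(h,z))$. Therefore, over $\mathcal U$,
$$a_x^*\,\iota^*\tilde f^*\tilde{\mathcal E}=b_x^*f_x^*\mathcal E\cong b_x^*\mathcal F_x^1=a_x^*\widetilde{\mathcal F_x^1},$$
where the middle isomorphism comes from 2.4. Since $a_x^*$ is fully faithful, $\iota^*\tilde f^*\tilde{\mathcal E}\cong\widetilde{\mathcal F_x^1}$. Thus $\mathcal L_\eta$ is isomorphic to $\pi_{x!}\widetilde{\mathcal F_x^1}$ on $Y_x\cap\mathcal U$, and it is zero on the rest of $V$. By 1.1(a), $K_\eta\cong\mathfrak K_x|_{\mathcal U}$.

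If $F(x)=x$, all the maps used here commute with $F$, and the isomorphism of 2.4 respects the Frobenius structures. This proves (b). $\square$

**Theorem 2.8** (Lusztig [L3, 16.14]). *In the setting of 2.1, for every unipotent $u\in Z_G(s)^F$,*
$$\chi_{\mathfrak K,\phi}(su)=\sum_{x\in(G^0)^F;\ x^{-1}sx\in S_s}\frac{|L_x^F|}{|(Z_G(s)^0)^F|\,|L^F|}\;Q_{L_x,Z_G(s),c_x,\mathcal F_x,\phi_x}(u).$$

We have $u\in\mathcal U$ and $f(u)=su$. So $\chi_{\mathfrak K,\phi}(su)$ is the alternating trace of $f^*\phi$ on the stalk of $f^*\mathfrak K$ at $u$. By 2.7(a), only the summands $K_\eta$ with $F(\eta)=\eta$ contribute to this trace.

Such an $\eta$ is a homogeneous space under the connected group $H^0\times L$, and its stabilizers, being isomorphic to the groups $L_x$, are connected. By Lang's theorem $\eta^F$ is non-empty and is a single orbit of $(H^0)^F\times L^F$. Hence
$$|\eta^F|=|(H^0)^F|\,|L^F|/|L_x^F|\qquad(x\in\eta^F).$$
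By 2.7(b),

(a) *the contribution of $K_\eta$ equals $Q_{L_x,H,c_x,\mathcal F_x,\phi_x}(u)$ for every $x\in\eta^F$.*

Averaging (a) over $x\in\eta^F$ and summing over the $F$-stable $\eta$ gives the theorem. $\square$

**Corollary 2.9** (compare [L3, 15.12(d)]). *Let $L,\Sigma,c,\mathcal F,\phi_1$ be as in 1.4. Let $\mathcal E$ be any local system on $\Sigma$ which extends $\mathcal F$ and satisfies $\mathcal E|_{S_j}\in\mathcal S(S_j)$ for all $j$, and give it a Frobenius structure extending $\phi_1$. Then the characteristic function of $\mathfrak K_G(L,\Sigma,\mathcal E)$ agrees with $Q_{L,G,c,\mathcal F,\phi_1}$ on the unipotent elements of $G^F$.*

Both $\mathfrak K_G(L,\Sigma,\mathcal E)$ and $\mathfrak K_G(L,\Sigma,\mathcal F^1)$ are direct sums indexed by the $S_j$, and only the $F$-stable $S_j$ contribute to their characteristic functions. So we may assume that $\Sigma$ is a single $F$-stable stratum. Take $s=1$ in 2.1. Then $M=G^0$ is a single double coset, and 2.8(a) with $x=1$ is the assertion. $\square$
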